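\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CK}{\omega_1^{\mathsf{CK}}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\no}{\mathsf{no}}
\newcommand{\ns}{\mathbin{\#}}

\title{Which linear orders carry a jump hierarchy?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H.~Friedman asked in 1976 along which recursive linear orders the Turing jump can be iterated. He showed that the absence of hyperarithmetic descending sequences is necessary but not sufficient. We give a necessary and sufficient condition: a recursive linear order $L$ carries a jump hierarchy if and only if, for every recursive ordinal $\alpha$, the $L$-fold iterated exponential of $\alpha$ has no recursive descending sequence. We also show that no single $\alpha$ suffices, even if one tests for hyperarithmetic descending sequences.
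\end{abstract}

\maketitle

\section{Introduction}

This paper connects two classical ways of measuring a linear order. The recursion theorist asks whether the Turing jump can be iterated along it. The proof theorist builds a system of ordinal notations from it and asks whether that system has simple descending sequences. We show that these two tests agree on all recursive linear orders, including the ill-founded ones.

A \emph{jump hierarchy} on a linear order $L$ is a family of sets $(H_a)_{a\in L}$ in which each $H_a$ is the Turing jump of the join of the earlier sets. Every well-order carries one. So do some ill-founded recursive orders, a fact that goes back to the proofs of the Spector--Gandy theorem and was studied by Harrison \cite{harrison}. In \cite{friedman}, Friedman asked which recursive linear orders carry such a hierarchy, and he gave the following partial answer.

\begin{theorem}[Friedman]\label{friedman}
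A recursive linear order that carries a jump hierarchy has no hyperarithmetic descending sequence. The converse is false.
\end{theorem}

Friedman uses the older notion of an $H$-set on an adequate order; we check in \S\ref{hsets} that this makes no difference. Harrington later showed that the class of orders in question is $\Sigma^1_1$-complete (see \cite{goh}). As far as we know, no order-theoretic description of the class has been given. Order type is of no help, since all the ill-founded candidates have type $\CK\cdot(1+\eta)+\gamma$ with $\gamma<\CK$ \cite{harrison}.

Our answer is that one should look for descending sequences in a notation system built from $L$. For linear orders $L$ and $Y$ we define in \S\ref{exponentials} a linear order $E_L(Y)$ of finite terms. Informally, it results from applying the operation $Y\mapsto\omega^Y$ once for each element of $L$, with smaller elements of $L$ further out.

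\begin{theorem}\label{main}
For a recursive linear order $L$, the following are equivalent.
\begin{enumerate}
\item $L$ carries a jump hierarchy.
\item For every recursive well-order $\alpha$, $E_L(\alpha)$ has no recursive descending sequence.
\item For every recursive well-order $\alpha$, $E_L(\alpha)$ has no hyperarithmetic descending sequence.
\item For some ill-founded recursive linear order $Y$, $E_L(Y)$ has no hyperarithmetic descending sequence.
\end{enumerate}
\end{theorem}

Since $L$ embeds recursively in $E_L(1)$, condition (3) is a strengthening of Friedman's necessary condition.

Here is the idea of the proof. If $L$ carries no jump hierarchy, then the tree of attempts to build one is well-founded and yields a recursive well-order $\alpha$. We run a recursive process that tries to build a hierarchy anyway, backtracking whenever it finds a mistake. Each stage receives a weight in $E_L(\alpha)$, much as a derivation receives an ordinal in a cut-elimination argument. The process never stops and the weights decrease, so (2) fails. Conversely, given a jump hierarchy, we follow the usual well-ordering proof for $E_L(\alpha)$. That proof calls for transfinite induction along $L$, which is false in general. However, each instance that we need refers to a single level of the hierarchy, and such instances follow from a theorem of Steel.

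Our second result shows that the quantifier over $\alpha$ cannot be bounded. The case $\alpha=1$ already strengthens the second half of Theorem \ref{friedman}.

\begin{theorem}\label{sharp}
For every recursive well-order $\alpha$ there is a recursive linear order $L$ such that $E_L(\alpha)$ has no hyperarithmetic descending sequence but $L$ carries no jump hierarchy.
\end{theorem}

The single order $E_L(1)$ does settle the corresponding question about initial segments.

\begin{theorem}\label{local}
Let $L$ be a recursive linear order all of whose nonempty final segments are ill-founded. Then every proper initial segment of $L$ carries a jump hierarchy if and only if $E_L(1)$ has no hyperarithmetic descending sequence.
\end{theorem}

The closest earlier work concerns well-founded $L$. Girard \cite{girard} and Hirst \cite{hirst} related the operation $Y\mapsto\omega^Y$ to the Turing jump. Marcone and Montalb\'an \cite{mm} related the Veblen function $\varphi_\beta$ to the $\omega^\beta$-th jump, for recursive ordinals $\beta$; see \cite{ar, rw} for proof-theoretic treatments. Our two key lemmas extend the upper and lower bounds of \cite{mm} to arbitrary linear orders, where one can neither induct on $\beta$ nor use Cantor normal forms. For well-orders, $E_L$ is a term presentation of the hyperexponentials of Fern\'andez-Duque and Joosten \cite{fj}. Related notations over arbitrary linear orders appear in \cite{bfj}. The first key lemma iterates Gentzen's jump operation \cite{gentzen}, as in the well-ordering proofs of Feferman and Sch\"utte (see \cite{schutte}). The process in the second is in the tradition of the epsilon substitution method and of update procedures \cite{avigad, aschieri}.

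The paper is arranged as follows. In \S\ref{prelims} we collect facts about hierarchies on ill-founded orders and define $E_L(Y)$. In \S\ref{main-section} we prove the two key lemmas, Theorem \ref{main}, and Theorem \ref{local}. In \S\ref{optimality} we prove Theorem \ref{sharp}, and in \S\ref{open} we list some questions that remain.

\section{Preliminaries}\label{prelims}

All linear orders have subsets of $\omega$ as their fields, and all descending sequences are infinite and strictly descending. We write $L_{<a}$, $L_{\geq a}$, and so on for segments of $L$. The \emph{well-founded part} of $L$ is its largest well-ordered initial segment. We identify a family $(A_a)_{a\in L}$ of subsets of $\omega$ with its join $A=\{\langle a,n\rangle \mid n\in A_a\}$, and we write $A_{<a}$ and $A_{\leq a}$ for the joins of the corresponding subfamilies.

We use basic hyperarithmetic theory as presented in \cite{sacks}, together with three theorems.

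\begin{theorem}[Spector; see \cite{sacks}]\label{bounding}
The order types in a $\Sigma^1_1$ set of indices of recursive well-orders are bounded below $\CK$.
\end{theorem}

\begin{theorem}[Harrison \cite{harrison}]\label{harrison}
There are ill-founded recursive linear orders with no hyperarithmetic descending sequence. Each has order type $\CK\cdot(1+\eta)+\gamma$ for some $\gamma<\CK$, where $\eta$ is the type of the rationals.
\end{theorem}

\begin{theorem}[Steel \cite{steel}]\label{steel}
Let $P$ be an arithmetic relation. There is no sequence $(C_n)_{n<\omega}$ of sets such that, for all $n$, $C_{n+1}'\leq_T C_n$ and $C_{n+1}$ is the unique $D$ with $P(C_n,D)$.
\end{theorem}

\subsection{Hierarchies and towers}

\begin{definition}
Let $X$ be a set that computes the linear order $L$.
\begin{enumerate}
\item A \emph{jump hierarchy on $L$ over $X$} is a family $H$ with $H_a=(X\oplus H_{<a})'$ for all $a\in L$.
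\item A \emph{tower on $L$ over $X$} is a family $A$ such that $(X\oplus A_{<a})'\leq_T A_a$ uniformly in $a\in L$.
\end{enumerate}
If $X$ is not mentioned, then $X=\emptyset$.
\end{definition}

Every jump hierarchy over $X$ is a tower over $X$. A well-order carries exactly one jump hierarchy over $X$, and it is hyperarithmetic if $X$ is. By Kleene's theorem, every hyperarithmetic set is recursive in the jump hierarchy on some recursive well-order.

The next two lemmas provide the forms of recursion and induction that are available along a tower.

\begin{lemma}\label{recursion}
Let $A$ be a tower on $L$ over $X$, and let $\theta$ be a $\Sigma^0_1$ or $\Pi^0_1$ formula. There is a family $B$ such that $B_a\leq_T A_a$ uniformly in $a$, and
$$B_a=\{n\mid\theta(n,a,X,B_{<a})\}\quad\text{for all }a\in L.$$
In particular, $L$ carries a jump hierarchy over $X$.
\end{lemma}

\begin{proof}
Suppose that $\theta$ is $\Sigma^0_1$. For an index $i$, let $\psi_i(a,n)$ say that some finite binary string $\tau$ forces $\theta(n,a,X,\tau)$, where for each $\langle b,m\rangle<|\tau|$ we have $\tau(\langle b,m\rangle)=\Phi_i^{A_b}(b,m)$ if $b\in L_{<a}$, and $\tau(\langle b,m\rangle)=0$ otherwise. This statement is $\Sigma^0_1$ in $X\oplus A_{<a}$, so $A_a$ decides it uniformly in $i,a,n$. By the recursion theorem there is an $i$ such that $\Phi_i^{A_a}(a,n)$ is the truth value of $\psi_i(a,n)$ for all $a\in L$ and all $n$. Note that these computations all converge, with no appeal to induction. Let $B_a=\{n\mid\Phi_i^{A_a}(a,n)=1\}$. Then $\psi_i(a,n)$ is equivalent to $\theta(n,a,X,B_{<a})$.

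If $\theta$ is $\Pi^0_1$, define $\psi_i$ from $\neg\theta$ and output the opposite truth value.
\end{proof}

\begin{lemma}\label{induction}
Let $A$ be a tower on $L$ over $X$, and let $\theta$ be arithmetic. If the set $S=\{a\in L\mid\theta(a,X,A_{\leq a})\}$ is nonempty, then it has an $L$-least element.
\end{lemma}

\begin{proof}
Suppose not. Pick $a_0\in S$, and let $a_{n+1}$ be the numerically first element of $S$ that is $L$-below $a_n$. Let $C_n=X\oplus\{a_n\}\oplus A_{\leq a_n}$. A fixed arithmetic operation takes $C_n$ to $C_{n+1}$. Also $C_{n+1}\leq_T X\oplus A_{<a_n}$, so $C_{n+1}'\leq_T C_n$. This contradicts Theorem \ref{steel}.
\end{proof}

\begin{lemma}\label{no-descent}
If $H$ is a jump hierarchy on a recursive order $L$ and $d$ is a descending sequence in $L$, then $d\not\leq_T H_{d(n)}$ for some $n$.
\end{lemma}

\begin{proof}
Otherwise the sets $C_n=d\oplus\{n\}\oplus H_{\leq d(n)}$ satisfy $C_{n+1}\leq_T H_{<d(n)}$, and again they contradict Theorem \ref{steel}.
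\end{proof}

\subsection{The well-founded part}

In this subsection $L$ is an ill-founded recursive order, $W$ is its well-founded part, and $H$ is a jump hierarchy on $L$. The first lemma is well known \cite{harrison, friedman}. We include a proof, by the method of Enderton and Putnam \cite{ep}, to cover our definition of a hierarchy.

\begin{lemma}\label{standard}
$L$ has no hyperarithmetic descending sequence, $W$ has order type $\CK$, and every hyperarithmetic set is recursive in $H_a$ for some $a\in W$.
\end{lemma}

\begin{proof}
Let $G$ be the jump hierarchy on a recursive well-order $\beta$. We show by induction on $b\in\beta$ that $G_{<b}\leq_T H_a$ for all $a\in L\setminus W$. Given such an $a$, choose $a_0<a_1<a_2<a$ outside $W$. By the induction hypothesis, $G_{\leq b'}\leq_T H_{a_1}$ for each $b'<b$. The statement ``$\Phi_e^{H_{a_1}}$ is the jump hierarchy on $\beta_{\leq b'}$'' is $\Pi^0_2$ in $H_{a_1}$. So $H_a$ can find such an $e$ from $b'$, and hence it computes $G_{<b}$.

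Thus every $H_a$ with $a\notin W$ computes every hyperarithmetic set. By Lemma \ref{no-descent}, $L$ has no hyperarithmetic descending sequence, and by Theorem \ref{harrison}, $W$ has type $\CK$. Finally, by Lemma \ref{induction} there is a least $a$ such that $H_a$ computes a jump hierarchy on $\beta$. Since $L\setminus W$ has no least element, $a\in W$.
\end{proof}

We also need to know that $H$ catches up with the hierarchy over any hyperarithmetic set.

\begin{lemma}\label{catch-up}
For each hyperarithmetic $X$ there is a $c\in W$ such that $H_{<c}$ computes both $X$ and the jump hierarchy on $L_{<c}$ over $X$.
\end{lemma}

\begin{proof}
Let $G$ be the jump hierarchy on $W$ over $X$. For $b\in W$, the set $X\oplus G_{\leq b}$ is hyperarithmetic. So by Lemma \ref{standard} there is a least $g(b)>b$ in $W$ such that $H_{g(b)}$ computes it. Since $W$ is $\Pi^1_1$ and hierarchies on well-orders are unique, the graph of $g$ is $\Pi^1_1$. Fix $c_0\in W$ and let $c_{n+1}=g(c_n)$. The function $n\mapsto c_n$ is total and $\Pi^1_1$, hence hyperarithmetic. By Theorem \ref{bounding}, the $c_n$ have a supremum $c$ in $W$.

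The set $X$ is recursive in $H_{c_1}$, and so it is uniformly recursive in $H_{b_0}$ for $b_0>c_1$. To compute $G_b$ from $H_{<c}$, where $b<c$, search for $c_1<b_0<b_1<b_2<c$ and an $e$ such that $\Phi_e^{H_{b_0}}$ is the jump hierarchy on $L_{\leq b}$ over $X$. This condition is $\Pi^0_2$ in $H_{b_0}$, so $H_{b_2}$ decides it. The search succeeds by the choice of the $c_n$.
\end{proof}

\begin{corollary}\label{relativize}
A recursive linear order that carries a jump hierarchy carries one over every hyperarithmetic set $X$.
\end{corollary}

\begin{proof}
This is clear for well-orders. Otherwise take $c$ and $G$ as above. Let $A_a=G_a$ for $a<c$ and $A_a=H_a$ for $a\geq c$. Then $A$ is a tower over $X$, and Lemma \ref{recursion} applies.
\end{proof}

\subsection{Iterated exponentials}\label{exponentials}

Let $L^\infty$ be $L$ with a new top element $\infty$.

\begin{definition}
We define the \emph{terms} of $E_L(Y)$, their \emph{levels}, and their ordering simultaneously.
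\begin{enumerate}
\item Each $y\in Y$ is a term of level $\infty$. These terms are called \emph{atoms}.
\item If $a\in L$, $n\geq 2$, and $t_1\geq\dots\geq t_n$ are terms of level $>a$, then $[t_1,\dots,t_n]_a$ is a term of level $a$.
\end{enumerate}
The \emph{$a$-expansion} of $[t_1,\dots,t_n]_a$ is the sequence $(t_1,\dots,t_n)$. The $a$-expansion of a term $t$ of level $>a$ is $(t)$. Two atoms are compared as in $Y$. For any other terms $s$ and $t$, let $a=\min(\lev(s),\lev(t))$. Then $s<t$ if the $a$-expansion of $s$ lexicographically precedes that of $t$, where a proper initial segment counts as smaller.
\end{definition}

When $L$ has one point, $E_L(Y)$ is the order of nonempty nonincreasing sequences from $Y$; that is, it is $\omega^Y$ without its zero. When $L$ is finite, $E_L$ is a finite iterate of this operation. Any finite set of terms involves only finitely many levels, so $E_L(Y)$ is always a linear order. It is recursive in $L\oplus Y$. For example, $E_\omega(1)$ has type $\varepsilon_0$.

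The following facts are immediate from the definition or follow by induction on terms.
\begin{enumerate}[(E1)]
\item A term is greater than each of its proper subterms. If all atoms of $t$ are below the atom $y$, then $t<y$.
\item $E_{K+L}(Y)\cong E_K(E_L(Y))$, by treating the maximal subterms with level in $L^\infty$ as atoms.
\item Embeddings $K\to L$ and $Y\to Z$ induce an embedding $E_K(Y)\to E_L(Z)$.
\item For each $y\in Y$, the map $a\mapsto[y,y]_a$ embeds $L$ in $E_L(Y)$.
\end{enumerate}
All of these maps are recursive in the data.

Terms of level $\geq a$ correspond to nonempty finite multisets of terms of level $>a$, and they are compared by their $a$-expansions. For such terms $s$ and $t$, let $s\ns_a t$ be the term corresponding to the union of the two multisets. This is the natural sum at level $a$, and it has the usual properties.
\begin{enumerate}[(E5)]
\item The operation $\ns_a$ is associative, commutative, and strictly increasing in each argument, and $s<s\ns_a t$. If $s,t,u$ have level $>a$ and $s,t<u$, then $s\ns_a t<u$.
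\end{enumerate}

\section{The Main Theorems}\label{main-section}

Theorem \ref{main} rests on two lemmas, one for each direction. Neither makes any assumption about the order type of $L$.

\subsection{The first key lemma}

Call a subset $B$ of a linear order a \emph{progressive segment} if it is downward closed and contains every point all of whose predecessors lie in $B$. The complement of a progressive segment has no least element.

\begin{lemma}\label{extract}
Let $A$ be a tower on $L$ over $X$. If $X$ computes $Y$ and a descending sequence in $E_L(Y)$, then $X\oplus A$ computes a descending sequence in $Y$.
\end{lemma}

\begin{proof}
Let $d\leq_T X$ be the descending sequence, and let $I=\{t\mid\forall n\; t<d(n)\}$. Then $I$ is a progressive segment of $E_L(Y)$, it is $\Pi^0_1$ in $X$, and $d(0)\notin I$. For $a\in L^\infty$, let $E_{\geq a}$ and $E_{>a}$ be the suborders of terms of level $\geq a$ and $>a$. We want sets $B_a$ satisfying
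$$B_a=I\cap E_{\geq a}\cap\bigcap_{b<a}J_b,$$
where $J_b$ is Gentzen's jump of $B_b$:
$$J_b=\{u\in B_b\cap E_{>b}\mid s\ns_b u\in B_b\text{ for all }s\in B_b\}.$$
The condition defining $B_a$ is $\Pi^0_1$ in $X$ and $B_{<a}$. So Lemma \ref{recursion} provides such sets for $a\in L$, with $B_a\leq_T A_a$ uniformly. The same formula then defines a set $B_\infty\subseteq Y$, which is $\Pi^0_1$ in $X\oplus A$.

\begin{claim}[1]
Let $a\in L^\infty$, and let $s$ be a term whose subterms of level $\geq a$ all lie in $B_a$. Then $s\in B_c$, where $c=\min(a,\lev(s))$. In particular, $s\in I$ and $s\in J_b$ for all $b<c$.
\end{claim}

We use induction on $s$. If $\lev(s)\geq a$ there is nothing to prove. Otherwise $s=[s_1,\dots,s_n]_c$. Since $c<\min(a,\lev(s_i))$, the induction hypothesis gives $s_i\in J_c$ for each $i$. Hence $s=s_1\ns_c\cdots\ns_c s_n\in B_c$.

\begin{claim}[2]
If $b\in L$ and $B_b$ is a progressive segment of $E_{\geq b}$, then $J_b$ is a progressive segment of $E_{>b}$.
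\end{claim}

Downward closure follows from (E5). Suppose that $u\in E_{>b}$ and that all smaller elements of $E_{>b}$ are in $J_b$. We identify terms in $E_{\geq b}$ with their $b$-expansions. Let $s$ be either a member of $B_b$ or the empty sequence. We must show that adding the entry $u$ to $s$ gives a member of $B_b$.

Let $s_0$ consist of those entries of $s$ that are $\geq u$. Then $s_0$ is empty or in $B_b$. A term of $E_{\geq b}$ below $s_0{}^\frown u$ is either at most $s_0$, or is obtained from $s_0$ by appending finitely many entries below $u$. Such entries lie in $J_b$, so in both cases the term is in $B_b$. By progressiveness, $s_0{}^\frown u\in B_b$. The remaining entries of $s$ are also below $u$, so we can add them without leaving $B_b$.

\begin{claim}[3]
Let $a\in L^\infty$. If $B_b$ is a progressive segment of $E_{\geq b}$ for all $b<a$, then $B_a$ is a progressive segment of $E_{\geq a}$.
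\end{claim}

By Claim 2, each $J_b$ with $b<a$ is a progressive segment of $E_{>b}$. So $B_a$ is downward closed in $E_{\geq a}$. Suppose that $t\in E_{\geq a}$ and that all smaller elements of $E_{\geq a}$ are in $B_a$. Let $s$ be any term below $t$. By (E1), the subterms of $s$ are below $t$, so Claim 1 applies to $s$. It shows that $s\in I$, and that $s\in J_b$ whenever $b<a$ and $s\in E_{>b}$. Since $I$ and the $J_b$ are progressive, $t$ belongs to all of them. Thus $t\in B_a$.

The statement that $B_a$ is a progressive segment of $E_{\geq a}$ is arithmetic in $a$, $X$, and $A_a$. By Claim 3 and Lemma \ref{induction}, it holds for all $a\in L$. By Claim 3 once more, $B_\infty$ is a progressive segment of $Y$. Since $d(0)\notin I$, Claim 1 shows that some atom of $d(0)$ is not in $B_\infty$. So $Y\setminus B_\infty$ is nonempty, has no least element, and is r.e.\ in $X\oplus A$. Searching through it produces a descending sequence.
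\end{proof}

\subsection{The second key lemma}

\begin{lemma}\label{refute}
For every nonempty recursive linear order $L$ there is a recursive linear order $Y$ such that:
\begin{enumerate}
\item if $L$ carries no jump hierarchy, then $Y$ is a well-order;
\item $E_L(Y)$ has a recursive descending sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{question} is a pair $q=(a,e)\in L\times\omega$, and its \emph{rank} is $|q|=a$. We view a family $H$ as a $\{0,1\}$-valued function on questions. A \emph{certificate} for $(a,e)$ is a number $c$ coding two things: a finite $\{0,1\}$-valued function $w_c$ on questions of rank $<a$, and a halting computation showing that $e\in(\emptyset\oplus H_{<a})'$ for every $H\supseteq w_c$. Thus $H$ is a jump hierarchy if and only if, for all $q$,
$$H(q)=1\iff w_c\subseteq H\text{ for some certificate }c\text{ for }q.$$
An \emph{answer} to $q$ is either $0$, or $c+1$ for a certificate $c$ for $q$. An \emph{assignment} is a finite function $\rho$ that maps questions to answers to them. We put $\bar\rho(q)=\min(\rho(q),1)$.

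\textbf{The order $Y$.} Fix a recursive list $q_0,q_1,\dots$ of the questions without repetitions, and identify a string $\sigma\in\omega^{<\omega}$ with the function $q_i\mapsto\sigma(i)$. Let $T$ be the recursive tree of those strings $\sigma$ that are assignments and satisfy:
\begin{enumerate}[(T1)]
\item if $\sigma(q)=c+1$, then $w_c$ and $\bar\sigma$ agree wherever both are defined;
\item if $\sigma(q)=0$, then $q$ has no certificate $c<|\sigma|$ with $w_c\subseteq\bar\sigma$.
\end{enumerate}
Any path through $T$ yields a jump hierarchy on $L$. Let $T^+$ be the tree of strings whose proper initial segments are all in $T$. Let $Y=T^+\times\{0,1\}$, ordered first by the Kleene--Brouwer order on $T^+$ and then by the second coordinate. Then (1) holds.

\textbf{States.} A \emph{state} is an element of $Y$ or a finite expression of one of the forms
$$\yes(q,c;S_0),\qquad\no(q;S_0,S_1),$$
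where $q$ is a question, $c$ is a certificate for $q$, and $S_0,S_1$ are states. We say that $q$ \emph{heads} these expressions and that $S_0$ is their \emph{continuation}. The first records the answer $c+1$ to $q$, and the second records the answer $0$. One should think of $S_1$ as a saved copy, to be resumed if the answer $0$ turns out to be wrong. The \emph{questions of} $S$ are those that head subexpressions of $S$, including subexpressions of saved copies.

Call $q$ \emph{open over} $\rho$ if $q\notin\dom(\rho)$ and no question in $\dom(\rho)$ has rank $>|q|$. We define by recursion on states when a state is \emph{valid over} an assignment $\rho$.
\begin{enumerate}[(V1)]
\item $(\sigma,1)$ is valid if $\sigma\subseteq\rho$.
\item $(\sigma,0)$ is valid if $\sigma\subseteq\rho$, $\sigma\in T$, and $q_{|\sigma|}\in\dom(\rho)$.
\item $\yes(q,c;S_0)$ is valid if $q$ is open over $\rho$, $w_c\subseteq\bar\rho$, and $S_0$ is valid over $\rho\cup\{q\mapsto c+1\}$.
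\item $\no(q;S_0,S_1)$ is valid if $q$ is open over $\rho$, $S_0$ is valid over $\rho\cup\{q\mapsto 0\}$, all questions of $S_1$ have rank $>|q|$, and $S_1$ is valid over $\rho\cup\{q\mapsto v\}$ for every answer $v$ to $q$.
\end{enumerate}
Induction on $S$ gives two observations.
\begin{enumerate}[(a)]
\item If $S$ is valid over $\rho$, then no question of $S$ has smaller rank than a question in $\dom(\rho)$. So if $q$ heads $S$, then all questions of $S$ have rank $\geq|q|$.
\item Suppose that $S$ is valid over $\rho$, that $q\notin\dom(\rho)$, and that all questions of $S$ have rank $>|q|$. Then $S$ is valid over $\rho\cup\{q\mapsto v\}$ for every answer $v$ to $q$.
\end{enumerate}

The \emph{weight} $o(S)\in E_L(Y)$ of a valid state is given by $o(y)=y$ for $y\in Y$ and
$$o(\yes(q,c;S_0))=o(S_0),\qquad o(\no(q;S_0,S_1))=o(S_0)\ns_{|q|}o(S_1).$$
The level of $o(S)$ is either $\infty$ or the rank of a question of $S$. Hence, by (a), the natural sum is defined.

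Suppose that $S$ is valid over $\rho_0$. Its \emph{main line} is the sequence $S=S^0,\dots,S^k$ in which each state is the continuation of the one before and $S^k\in Y$. We call $S^k$ the \emph{tip}. Let $\rho_j$ be $\rho_0$ together with the answers recorded by $S^0,\dots,S^{j-1}$. Then $S^j$ is valid over $\rho_j$, and ranks do not decrease along the main line. From (V3), (V4), and (E5) we get a third observation.
\begin{enumerate}[(c)]
\item If $S^j$ is replaced by a state that is valid over $\rho_j$ and has smaller weight, then the resulting state is valid over $\rho_0$ and has smaller weight than $S$.
\end{enumerate}

\begin{claim}
From any state $S$ that is valid over $\emptyset$, we can compute another state that is valid over $\emptyset$ and has smaller weight.
\end{claim}

Let $(\sigma,i)$ be the tip of $S$, and let $\rho=\rho_k$, so that $\sigma\subseteq\rho$. In each of four cases we describe a replacement to which (c) applies.

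\textbf{Case 1: $i=0$.} Replace the tip by $(\sigma^\frown\rho(q_{|\sigma|}),1)$. This belongs to $Y$ because $\sigma\in T$. It is smaller than $(\sigma,0)$ because proper extensions are smaller in the Kleene--Brouwer order.

\textbf{Case 2: $i=1$, $\sigma\in T$, and $q_{|\sigma|}\in\dom(\rho)$.} Replace the tip by $(\sigma,0)$.

\textbf{Case 3: $i=1$, $\sigma\in T$, and $q:=q_{|\sigma|}\notin\dom(\rho)$.} Let $j$ be least such that $S^j$ is the tip or is headed by a question of rank $>|q|$. Then $q$ is open over $\rho_j$, and by (a) all questions of $S^j$ have rank $>|q|$. Let $R$ be $S^j$ with its tip changed to $(\sigma,0)$.

For any answer $v$ to $q$, the state $S^j$ is valid over $\rho_j\cup\{q\mapsto v\}$ by (b), and $(\sigma,0)$ is valid over $\rho\cup\{q\mapsto v\}$. So by (c), $R$ is valid over $\rho_j\cup\{q\mapsto v\}$ and $o(R)<o(S^j)$. Hence $\no(q;R,R)$ is valid over $\rho_j$. Both $o(R)$ and $o(S^j)$ have level $>|q|$, so (E5) gives
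$$o(\no(q;R,R))=o(R)\ns_{|q|}o(R)<o(S^j).$$
Replace $S^j$ by $\no(q;R,R)$.

\textbf{Case 4: $i=1$ and $\sigma\notin T$.} By (V3), whenever $\rho(q)=c+1$ we have $w_c\subseteq\bar\rho$. So $\sigma$ satisfies (T1), and it must violate (T2). Thus we can find a question $q$ with $\rho(q)=0$ and a certificate $c$ for $q$ with $w_c\subseteq\bar\rho$. Some $S^j$ has the form $\no(q;R_0,R_1)$. The questions in $\dom(w_c)$ have rank $<|q|$, so they are answered earlier on the main line, and $w_c\subseteq\bar\rho_j$. By (V4), $R_1$ is valid over $\rho_j\cup\{q\mapsto c+1\}$. Hence $\yes(q,c;R_1)$ is valid over $\rho_j$, and its weight is
$$o(R_1)<o(R_0)\ns_{|q|}o(R_1)=o(S^j).$$
Replace $S^j$ by $\yes(q,c;R_1)$.

This proves the claim. The state $(\emptyset,1)$ is valid over $\emptyset$. Starting from it and applying the claim repeatedly, we get a recursive sequence of states whose weights descend in $E_L(Y)$.
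\end{proof}

\subsection{The characterization}

We can now prove Theorem \ref{main}, which we recall.

\begin{theorem*}
For a recursive linear order $L$, the following are equivalent.
\begin{enumerate}
\item $L$ carries a jump hierarchy.
\item For every recursive well-order $\alpha$, $E_L(\alpha)$ has no recursive descending sequence.
\item For every recursive well-order $\alpha$, $E_L(\alpha)$ has no hyperarithmetic descending sequence.
\item For some ill-founded recursive linear order $Y$, $E_L(Y)$ has no hyperarithmetic descending sequence.
\end{enumerate}
\end{theorem*}

\begin{proof}
(1)$\Rightarrow$(3): Suppose that $d$ is a hyperarithmetic descending sequence in $E_L(\alpha)$. By Corollary \ref{relativize}, $L$ carries a jump hierarchy over $d$. By Lemma \ref{extract}, $\alpha$ is ill-founded.

(3)$\Rightarrow$(2) is trivial. (2)$\Rightarrow$(1) is Lemma \ref{refute}, since the empty order carries the empty hierarchy.

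(3)$\Rightarrow$(4): Let $K$ be an ill-founded recursive order with no hyperarithmetic descending sequence. The set of $b\in K$ such that $E_L(K_{<b})$ has no hyperarithmetic descending sequence is $\Sigma^1_1$. By (3), it contains the well-founded part of $K$. By Theorems \ref{bounding} and \ref{harrison}, that part is not $\Sigma^1_1$. So the set contains some $b$ for which $K_{<b}$ is ill-founded.

(4)$\Rightarrow$(3): Since $Y$ is a suborder of $E_L(Y)$, it has no hyperarithmetic descending sequence. So its well-founded part has type $\CK$, and any recursive well-order $\alpha$ is isomorphic to some $Y_{<b}$. The isomorphism between two recursive well-orders is hyperarithmetic. By (E3), $E_L(\alpha)$ embeds hyperarithmetically in $E_L(Y)$.
\end{proof}

Condition (3) and fact (E3) give the following invariance property.

\begin{corollary}\label{invariance}
Let $K$ and $L$ be recursive linear orders. If $L$ carries a jump hierarchy and $K$ embeds in $L$ by a hyperarithmetic map, then $K$ carries a jump hierarchy.
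\end{corollary}

\subsection{Initial segments}

\begin{proof}[Proof of Theorem \ref{local}]
Suppose that $E_L(1)$ has no hyperarithmetic descending sequence, and let $a\in L$. By (E2)--(E4), $E_{L_{<a}}(L_{\geq a})$ embeds recursively in
$$E_{L_{<a}}\big(E_{L_{\geq a}}(1)\big)\cong E_L(1).$$
Since $L_{\geq a}$ is ill-founded, $L_{<a}$ satisfies condition (4) of Theorem \ref{main}. So it carries a jump hierarchy. Every proper initial segment of $L$ is an initial segment of some $L_{<a}$.

Conversely, let $d$ be a hyperarithmetic descending sequence in $E_L(1)$. Since $L$ has no last element, we can pick $a\in L$ above all the levels from $L$ that occur in $d(0)$. View $d$ as a sequence in $E_{L_{<a}}(Z)$, where $Z=E_{L_{\geq a}}(1)$. The only atom of $d(0)$ is the least element of $Z$. By (E1), the same is true of every term below $d(0)$. So $d$ lies in $E_{L_{<a}}(1)$, and by Theorem \ref{main}, $L_{<a}$ carries no jump hierarchy.
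\end{proof}

\subsection{$H$-sets}\label{hsets}

The older literature defines hierarchies by cases. A linear order is \emph{adequate} if every point has an immediate successor, and every point lies finitely many steps above a point with no immediate predecessor. An \emph{$H$-set} on such an order is a family $G$ such that $G_{a+1}=G_a'$ for all $a$, and $G_a=G_{<a}$ whenever $a$ has no immediate predecessor. The next lemma shows that Theorem \ref{main} also answers Friedman's question in this formulation.

\begin{lemma}
An adequate recursive linear order $L$ carries an $H$-set if and only if it carries a jump hierarchy.
\end{lemma}

\begin{proof}
The set $\emptyset''$ computes the successor function of $L$, decides which points have an immediate predecessor, and finds that predecessor.

If $L$ carries a jump hierarchy, then it carries one over $\emptyset''$ by Corollary \ref{relativize}. The clauses for an $H$-set define $G_a$ by a formula that is $\Sigma^0_1$ in $\emptyset''$ and $G_{<a}$. So Lemma \ref{recursion} gives an $H$-set.

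Conversely, let $G$ be an $H$-set. From $\emptyset''$ and $G_c$ we can uniformly compute $G_b$ for all $b\leq c$. To do so, step down from $c$, inverting one jump at each step, until we reach either $b$ or a point with no immediate predecessor; in the latter case, read off a column. Now let $A_a=G_{a+3}$. The set $G_{a+2}=G_a''$ uniformly computes $\emptyset''$, and so it uniformly computes $A_{<a}$. Hence $A$ is a tower, and Lemma \ref{recursion} gives a jump hierarchy.
\end{proof}

\section{Optimality}\label{optimality}

The examples in this section come from the recursion theorem. They are in the spirit of the incompleteness theorem for $\omega$-models \cite{steel}: we arrange that a hierarchy on the bottom part of an order defines a descending sequence in the top part. We form sums $K+Y$ with $K$ placed on the even numbers and $Y$ on the odd numbers. By Corollary \ref{invariance}, moving an order in this way does not affect whether it carries a jump hierarchy.

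\begin{lemma}\label{top}
Let $K$ and $Y$ be recursive, and let $H$ be a jump hierarchy on $K+Y$. Then $Y$ has no descending sequence that is arithmetic in $H\restriction K$.
\end{lemma}

\begin{proof}
If $d$ is a descending sequence in $Y$, then each $d(n)$ has infinitely many predecessors in $Y$. So $H_{d(n)}$ computes every finite jump of $H\restriction K$. Now apply Lemma \ref{no-descent}.
\end{proof}

From any arithmetic formula $\theta(H)$ we can effectively find a recursive tree whose paths code the solutions of $\theta$ together with Skolem functions. Let $Y_\theta$ be its Kleene--Brouwer order. If $\theta$ has no solution, then $Y_\theta$ is a well-order. If $\theta(H)$ holds, then $Y_\theta$ has a descending sequence that is arithmetic in $H$. Since $Y_\theta$ is a recursive linear order for every $\theta$, the recursion theorem allows $\theta$ to mention an index for $Y_\theta$.

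\begin{lemma}\label{double}
There is an ill-founded recursive order $K$ such that $K$ carries a jump hierarchy and $K+K$ does not.
\end{lemma}

\begin{proof}
Let $K=Y_\theta$, where $\theta(H)$ says that $H$ is a jump hierarchy on the first summand of $K+K$. If $\theta$ had no solution, then $K$ would be a well-order, and so $\theta$ would have a solution. Thus $\theta$ has a solution, $K$ carries a jump hierarchy, and $K$ is ill-founded. A jump hierarchy on $K+K$ would restrict to a solution of $\theta$, contrary to Lemma \ref{top}.
\end{proof}

We turn to Theorem \ref{sharp}.

\begin{theorem*}
For every recursive well-order $\alpha$ there is a recursive linear order $L$ such that $E_L(\alpha)$ has no hyperarithmetic descending sequence but $L$ carries no jump hierarchy.
\end{theorem*}

\begin{proof}
Fix an ill-founded recursive order $K$ on the even numbers that carries a jump hierarchy. Let $L=K+Y_\theta$, where $\theta(H)$ is the conjunction of:
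\begin{enumerate}
\item $H$ is a jump hierarchy on $K$;
\item for no $a\in K$ does $H_{<a}$ compute a descending sequence in $E_{L_{\geq a}}(\alpha)$.
\end{enumerate}

\begin{claim}
$L$ carries no jump hierarchy.
\end{claim}

Suppose that $H$ is one. For each $a\in K$, the family $(H_b)_{b\geq a}$ is a tower on $L_{\geq a}$ over $H_{<a}$. Since $\alpha$ is well-ordered, Lemma \ref{extract} shows that $H_{<a}$ computes no descending sequence in $E_{L_{\geq a}}(\alpha)$. So $\theta(H\restriction K)$ holds, and $Y_\theta$ has a descending sequence that is arithmetic in $H\restriction K$. This contradicts Lemma \ref{top}.

\begin{claim}
$E_L(\alpha)$ has no hyperarithmetic descending sequence.
\end{claim}

Suppose that $d$ is one, and let $H$ be any jump hierarchy on $K$. By Lemma \ref{catch-up}, there is a $c\in K$ such that $H_{<c}$ computes $d$ and a jump hierarchy $G$ on $K_{<c}$ over $d$. By (E2),
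$$E_L(\alpha)\cong E_{K_{<c}}\big(E_{L_{\geq c}}(\alpha)\big).$$
By Lemma \ref{extract}, $d\oplus G$ computes a descending sequence in $E_{L_{\geq c}}(\alpha)$. Hence so does $H_{<c}$, and $\theta(H)$ fails.

Thus $\theta$ has no solution, and $Y_\theta$ is a well-order. But then any jump hierarchy on $K$ extends to $L$ by transfinite recursion, which contradicts the first claim.
\end{proof}

\begin{corollary}
There is a recursive linear order that carries no jump hierarchy although all of its proper initial segments do.
\end{corollary}

\begin{proof}
Apply Theorem \ref{sharp} with $\alpha=1$. The resulting order is ill-founded, and by (E4) it has no hyperarithmetic descending sequence. So it has type $\CK\cdot(1+\eta)+\gamma$. Let $L$ be its initial segment of type $\CK\cdot(1+\eta)$, which is recursive. A jump hierarchy on $L$ would extend through the last $\gamma$ points, so there is none. On the other hand, $E_L(1)$ has no hyperarithmetic descending sequence, so Theorem \ref{local} applies.
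\end{proof}

\section{Open problems}\label{open}

We end with three questions. The first concerns the ordinal that Theorem \ref{main} attaches to a recursive order $L$ with no jump hierarchy. Let $r(L)$ be the least $\alpha$ such that $E_L(\alpha)$ has a hyperarithmetic descending sequence. By (E1), $r(L)$ is a successor ordinal. By Theorem \ref{sharp}, its values are cofinal in $\CK$.

\begin{question}
Is every recursive successor ordinal of the form $r(L)$?
\end{question}

Next, jump hierarchies make sense on partial orders. Our process uses linearity to sort the main line by rank.

\begin{question}
Is there a similar description of the recursive partial orders that carry a jump hierarchy?
\end{question}

Finally, if $L$ is well-ordered in some $\omega$-model of $\mathsf{ATR}_0$, then so is $L+L$, and hence $L+L$ carries a jump hierarchy. By Lemma \ref{double}, such orders form a strictly smaller class than the one studied here. The results of \cite{rw} suggest that a notation system for $\Gamma$-numbers should take the place of $E_L$.

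\begin{question}
Which recursive linear orders are well-ordered in some $\omega$-model of $\mathsf{ATR}_0$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ar} B.~Afshari and M.~Rathjen. Reverse mathematics and well-ordering principles: a pilot study. \emph{Annals of Pure and Applied Logic}, 160:231--237, 2009.

\bibitem{aschieri} F.~Aschieri. Transfinite update procedures for predicative systems of analysis. In \emph{Computer Science Logic (CSL 2011)}, 2011.

\bibitem{avigad} J.~Avigad. Update procedures and the 1-consistency of arithmetic. \emph{Mathematical Logic Quarterly}, 48:3--13, 2002.

\bibitem{bfj} L.~D. Beklemishev, D.~Fern\'andez-Duque, and J.~J. Joosten. On provability logics with linearly ordered modalities. \emph{Studia Logica}, 102:541--566, 2014.

\bibitem{ep} H.~B. Enderton and H.~Putnam. A note on the hyperarithmetical hierarchy. \emph{Journal of Symbolic Logic}, 35:429--430, 1970.

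\bibitem{fj} D.~Fern\'andez-Duque and J.~J. Joosten. Hyperations, Veblen progressions and transfinite iteration of ordinal functions. \emph{Annals of Pure and Applied Logic}, 164:785--801, 2013.

\bibitem{friedman} H.~Friedman. Uniformly defined descending sequences of degrees. \emph{Journal of Symbolic Logic}, 41:363--367, 1976.

\bibitem{gentzen} G.~Gentzen. Beweisbarkeit und Unbeweisbarkeit von Anfangsf\"allen der transfiniten Induktion in der reinen Zahlentheorie. \emph{Mathematische Annalen}, 119:140--161, 1943.

\bibitem{girard} J.-Y. Girard. \emph{Proof Theory and Logical Complexity}. Bibliopolis, 1987.

\bibitem{goh} J.~L. Goh. \emph{Measuring the Relative Complexity of Mathematical Constructions and Theorems}. PhD thesis, Cornell University, 2019.

\bibitem{harrison} J.~Harrison. Recursive pseudo-well-orderings. \emph{Transactions of the American Mathematical Society}, 131:526--543, 1968.

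\bibitem{hirst} J.~L. Hirst. Reverse mathematics and ordinal exponentiation. \emph{Annals of Pure and Applied Logic}, 66:1--18, 1994.

\bibitem{mm} A.~Marcone and A.~Montalb\'an. The Veblen functions for computability theorists. \emph{Journal of Symbolic Logic}, 76:575--602, 2011.

\bibitem{rw} M.~Rathjen and A.~Weiermann. Reverse mathematics and well-ordering principles. In \emph{Computability in Context}, pages 351--370. Imperial College Press, 2011.

\bibitem{sacks} G.~E. Sacks. \emph{Higher Recursion Theory}. Springer, 1990.

\bibitem{schutte} K.~Sch\"utte. \emph{Proof Theory}. Springer, 1977.

\bibitem{steel} J.~Steel. Descending sequences of degrees. \emph{Journal of Symbolic Logic}, 40:59--61, 1975.

\end{thebibliography}

\end{document}
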